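\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Onset of the non-linear electrical response of charge density wave domains: the origin of the lognormal law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-linear conduction of Pr$_{0.63}$Ca$_{0.37}$MnO$_3$ has been described by the sliding of rigid charge density wave domains, with a postulated lognormal distribution of critical currents. Here the low-current law is derived from random pinning, for deformable domains and any pinning strength. If the harmonics of the pinning potential decay as $e^{-\kappa k}$, the fraction of depinned domains and the resistance drop both behave as $\exp[-(1+o(1))\ln^2(I_0/I)/\kappa]$. This lognormal tail is independent of the size, dimensionality and stiffness of the domains, whereas the high-current tail is Gaussian. For a continuous Fukuyama-Lee-Rice chain with purely sinusoidal pinning, elasticity alone produces an almost lognormal onset, with an exponent of order $\ln^2(I_0/I)/\ln\ln(I_0/I)$. Upper and lower bounds are proved in each case. The onset is flatter than any power of the current, unlike the quadratic onset due to Joule heating.
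\end{abstract}
\maketitle

The resistance of many charge ordered manganites falls steeply when a bias current is applied \cite{asa}. Since these oxides carry a periodic modulation of the charge, and show a low-energy mode that has been attributed to its collective motion \cite{kida}, they invite a comparison with conductors such as NbSe$_3$. There, a charge density wave (CDW) is held by defects and slides once the drive exceeds a threshold \cite{gruner,flr}.

Wahl et al.\ \cite{wahl} developed this comparison for Pr$_{0.63}$Ca$_{0.37}$MnO$_3$. They fitted $R(I)$ with the model of Monceau et al.\ \cite{monceau}, in which independent rigid domains depin at different critical currents $I_c$. By analogy with glasses, they replaced its Gaussian distribution of $I_c$ by a lognormal one. The interpretation of such data has since been disputed. Further evidence for sliding was reported in manganite films \cite{cox}, while other experiments traced the non-linearity of related samples to Joule heating \cite{mercone,fisher}. An adjustable distribution cannot settle this question. One needs to know which distribution, and hence which onset of non-linearity, random pinning actually predicts.

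The threshold distribution of a finite CDW has been studied numerically \cite{mf,br}, by the functional renormalization group \cite{flw} and in a solvable toy model \cite{km}. These works describe the fluctuations of a large system around its mean threshold, found to be Gaussian in Ref.~\cite{br}. The first deviation from Ohm's law comes instead from the rare domains whose threshold is close to zero, and to our knowledge their probability has not been determined. In what follows we obtain it, together with the resulting $R(I)$, without assuming that the domains are rigid or weakly pinned.

As in Refs.~\cite{wahl,monceau}, we consider many independent domains, each carrying the imposed current density $j=\sigma E+j_{CDW}$, and we neglect inertia and thermal activation. Let $H[\phi]$ be the dimensionless elastic and pinning energy of a domain and $E_0$ the corresponding unit of field, so that $j_{CDW}=\beta\sigma(E-E_0\,\delta H/\delta\phi)\propto\partial_t\phi$. Eliminating $E$ gives, in a suitable unit of time,
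\begin{equation}
\partial_t\phi=F-\frac{\delta H}{\delta\phi},\qquad
R=R_{ohmic}\left[1-\frac{\beta}{1+\beta}D(F)\right],\qquad D(F)=\frac{\langle v\rangle}{F}.
\label{motion}
\end{equation}
Here $F=j/\sigma E_0=I/I_0$, $v$ is the space and time average of $\partial_t\phi$, and the brackets denote the average over domains. The threshold $F_c=I_c/I_0$ is the supremum of the forces that admit a static solution. Its cumulative distribution is $\Pi(F)=\Prob(F_c\le F)$. For rigid sinusoidal domains, $v=(F^2-F_c^2)^{1/2}$ above threshold, and Eq.~(\ref{motion}) is the fitting formula of Ref.~\cite{wahl}.

We treat two kinds of deformable domain, both in the limit of many weak impurities with random phases, where the pinning potential is Gaussian. The first is a \emph{network} of $N$ cells, connected in any dimension by stiffnesses $K_{ij}\ge0$:
\begin{equation}
H=\frac12\sum_{i<j}K_{ij}(\phi_i-\phi_j)^2+\sum_{i=0}^{N-1}U_i(\phi_i),\qquad
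U_i(\theta)=\re\sum_{k\ge1}a_k\xi_{ik}e^{ik\theta}.
\label{network}
\end{equation}
The $\xi_{ik}$ are independent standard complex Gaussians, of density $e^{-|\xi|^2}/\pi$. The amplitudes $a_k>0$ reflect the harmonics of the charge modulation. We assume $k^{-1}\ln a_k\to-\kappa$ with $0<\kappa<\infty$, which describes an analytic but non-sinusoidal profile. The second is the continuous Fukuyama-Lee-Rice \emph{chain} \cite{flr} with free ends, built on the cosine interaction used in Ref.~\cite{wahl}:
\begin{equation}
H=\frac12\int_0^1\phi'^2\,dx+\varepsilon\re\int_0^1e^{i\phi(x)}\,dB(x).
\label{chain}
\end{equation}
Here $B$ is a standard complex Brownian motion, and the last integral is defined by parts. The strength $\varepsilon>0$ is arbitrary, so the chain may contain many pinning lengths.

Put $\ell=\ln(1/F)=\ln(I_0/I)$. We shall prove that, for every connected network,
\begin{align}
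\ln D(F)\sim\ln\Pi(F)&\sim-\ell^2/\kappa &&(F\to0),\label{res1}\\
\ln[1-\Pi(F)]&\sim-NF^2/2\Delta &&(F\to\infty),\label{res2}
\end{align}
where $\Delta=\frac12\sum_kk^2a_k^2$ and $\sim$ means that the ratio tends to one. Equation (\ref{res1}) is the tail of a lognormal law in which $\ln I_c$ has variance $\kappa/2$. For the chain, there is a numerical constant $c_*>0$ such that, for every $\varepsilon$ and all sufficiently small $F$,
\begin{equation}
\exp\left(-21\,\frac{\ell^2}{\ln\ell}\right)\le D(F)\le\Pi(F)\le\exp\left(-c_*\frac{\ell^2}{\ln\ell}\right).
\label{res3}
\end{equation}
For a single cell, the estimate of $\Pi$ in Eq.~(\ref{res1}) is a known small-deviation problem for a Gaussian series; see Aurzada et al.\ \cite{ailz} and references therein. The rate $\ell^2/\ln\ell$ also occurs there, for certain non-periodic Gaussian processes. Those results do not cover a deformable domain, whose effective potential is a non-linear, non-Gaussian functional of the disorder.

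Throughout, $C$ and $c$ are positive constants independent of $F$. The harmonics of a real periodic function are defined by $X(\theta)=X_0+\re\sum_{k\ge1}X_ke^{ik\theta}$, so that $|X_k|\le\max X-\min X$ for $k\ge1$.

We begin with two criteria common to both models, one sufficient for sliding and one necessary. For the chain, sums over cells are to be read as integrals, with $N=1$. We use the no-passing rule \cite{middleton}: a solution of Eq.~(\ref{motion}) stays above any configuration that starts below it and obeys $\partial_t\phi\le F-\delta H/\delta\phi$, and similarly with the order reversed. Comparison with the ground state, shifted by a multiple of $2\pi$, gives $v\ge0$. Comparison with a static state at a larger force gives $v=0$ for $F<F_c$. Since $H$ is bounded below, the energy balance gives $v^2\le Fv$. Hence $0\le D\le\Pi$.

Suppose that there is a family of configurations $\theta+u^\theta$, with $u^\theta$ periodic in $\theta$, such that everywhere in the domain
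\begin{equation}
|\partial_\theta u^\theta|\le1,\qquad|\delta H/\delta\phi|\le F/2 .
\label{slide}
\end{equation}
Setting $\theta=Ft/4$ and applying the no-passing rule, we get $v\ge F/4$. Thus $D(F)$ is at least one quarter of the probability of (\ref{slide}).

For the necessary criterion, choose a point $o$ of the domain, and let $W(\theta)$ be the minimum of $H$ at fixed $\phi(o)=\theta$. Let $\widetilde W(\theta)$ be the corresponding minimum of $H-2F\sum_i(\phi_i-\theta)$, with $F\le1/2$. Put $A=\max_{i,\theta}|U_i|$ for the network and $A=\varepsilon\max|B|$ for the chain. The pinning energy is bounded in modulus by $NA$ and by $A(1+\|\phi'\|_2)$, respectively. Comparison with $\phi\equiv\theta$ then shows that both minimizers satisfy $\max|\phi-\theta|\le C(1+A)$, whence $|\widetilde W-W|\le C(1+A)F$.

If $\max\widetilde W-\min\widetilde W>4\pi NF$, the function $\widetilde W(\theta)-2NF\theta$ has an interior minimum between two maxima of $\widetilde W$ lying $2\pi$ apart. This is a static state at force $2F$. Therefore $F_c\le F$ implies $\max W-\min W\le C(1+A)F$. As $A$ has a Gaussian tail, we may discard the event $A>\ell^2$ and obtain, for small $F$,
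\begin{equation}
\Pi(F)\le\Prob\left(|W_k|\le\ell^3F\ \text{for all }k\ge1\right)+e^{-c\ell^4}.
\label{flat}
\end{equation}
This holds uniformly in the choice of $o$. A domain can thus have a small threshold only if all the harmonics of its relaxed energy are small at once.

Let us apply these criteria to the network. If $b_k>0$ and $k^{-1}\ln b_k\to-\kappa'<0$, then as $y\to0$
\begin{equation}
\ln\Prob\left(b_k|\xi_{ik}|\le y\ \text{for all }k\right)\sim\sum_k\ln\min\left(1,\frac{y^2}{b_k^2}\right)\sim-\frac{\ln^2y}{\kappa'} .
\label{ball}
\end{equation}
Indeed the probability equals $\prod_k(1-e^{-y^2/b_k^2})$. To leading order, its logarithm is the sum of $-2(|\ln y|-\kappa'k)$ over $k<|\ln y|/\kappa'$.

Take $o$ to be cell $0$. Then $W=U_0+Q$, where $Q$ is the relaxed energy of all the springs and all the other cells, and is independent of $U_0$. Given $Q$, the harmonics $W_k=a_k\xi_{0k}+Q_k$ are independent. Each lies in a given disc of radius $y$ with probability at most $\min(1,y^2/a_k^2)$. Equations (\ref{flat}) and (\ref{ball}) yield $\ln\Pi\le-(1+o(1))\ell^2/\kappa$.

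For the reverse bound we let cell $0$ cancel the potential of the others. Fix $0<\eta<\kappa/4$, set $n=\lceil\ell/\kappa\rceil$ and $\delta=e^{-5\eta n}$, and require
\[
a_k|\xi_{ik}|\le\delta e^{-(\kappa-\eta)k}\qquad(i\ne0,\ k\ge1).
\]
By Eq.~(\ref{ball}) with $\kappa'=\eta$, the logarithm of the probability of this event is asymptotic to $-25(N-1)\eta\ell^2/\kappa^2$. On this event, the $U_i$ with $i\neq0$ and their first two derivatives are $O(\delta)$ in the strip $|\im\theta|\le\kappa-2\eta$. Let $G$ be the inverse of the elastic matrix with cell $0$ held fixed. Writing $\phi_i=\theta+u_i$ with $u_0=0$, equilibrium of the other cells reads $u=-G\,U'(\theta+u)$. For small $\delta$ this is a contraction. Its solution is periodic, analytic and $O(\delta)$ for $|\im\theta|\le\kappa-3\eta$, and for real $\theta$ it is the minimizer, by convexity. Hence $|\partial_\theta u|\le1$ for real $\theta$, and
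\[
|Q_k|\le C\delta e^{-(\kappa-3\eta)k}.
\]
Since $a_k\ge ce^{-(\kappa+\eta)k}$, we have $|Q_k|\le a_k$ for $k\le n$. Moreover $\sum_{k>n}k|Q_k|=o(F)$.

Now require $|a_k\xi_{0k}+Q_k|\le F/8k^3$ for $k\le n$, and $|a_k\xi_{0k}|\le F/8k^3$ for $k>n$. Moving the centre of a disc from the origin by at most one multiplies its Gaussian measure by at least $1/e$. By Eq.~(\ref{ball}), the conditional probability is therefore at least $e^{-n}\exp[-(1+o(1))\ell^2/\kappa]$. The only unbalanced force is now $W'(\theta)$, acting on cell $0$, and $|W'|\le\sum_kk|W_k|\le F/2$. So (\ref{slide}) holds. Letting $F\to0$ and then $\eta\to0$ completes the proof of Eq.~(\ref{res1}).

The high-current tail is simpler. Summing the static equations gives $NF_c\le\sum_i\max U_i'$. The right side is the supremum of a centred Gaussian process of variance $N\Delta$. It exceeds its mean by $y$ with probability at most $e^{-y^2/2N\Delta}$ \cite{borell}. Conversely, suppose that $F'=\min_iU_i'(0)>0$. At force $F'$, the motion started from $\phi=0$ is non-increasing and bounded below by a shifted ground state, so it converges to a static state. Thus $1-\Pi(F)\ge[\Prob(U_0'(0)>F)]^N$, where $U_0'(0)$ has variance $\Delta$. These two bounds give Eq.~(\ref{res2}).

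We turn to the chain, where the higher harmonics are generated only by deformation and cannot be adjusted one by one. We first prove the lower bound in Eq.~(\ref{res3}). Write $\xi=\varepsilon\,dB/dx$, and let $\xi_m$ ($m\ge0$) be its coefficients in the orthonormal cosine basis. They are independent complex Gaussians of variance $\varepsilon^2$. The norm
\[
\|\xi\|^2=\sum_m\frac{|\xi_m|^2}{1+\pi^2m^2}
\]
is dual to that of the Sobolev algebra $H^1$. We seek $\phi=\theta+u$, with free ends and $\int u=0$, such that the residual force is uniform:
\[
u''+\frac{1}{2i}\left(\xi e^{i(\theta+u)}-\bar\xi e^{-i(\theta+u)}\right)=\Lambda(\theta).
\]
Here $\Lambda$ is the spatial integral of the second term. After inverting $d^2/dx^2$ on functions of zero mean, this is a contraction in the unit ball of $H^1$ whenever $\|\xi\|e^{|\im\theta|}\le c_0$, a small constant. The solution is analytic in $\theta$ and obeys $\|u\|_{H^1}+|\Lambda|\le C\|\xi\|e^{|\im\theta|}\le1$. For real $\theta$ it is uniformly Lipschitz in $\xi$. Cauchy's estimates give, for small $\|\xi\|$,
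\begin{equation}
|\Lambda_k|\le2(\|\xi\|/c_0)^k,\qquad|\partial_\theta u|\le C\|\xi\| .
\label{decay}
\end{equation}
The mean $\Lambda_0$ vanishes, because $\Lambda=-dH[\theta+u]/d\theta$. Finally, replacing $\xi$ by $e^{is}\xi$ shifts $\theta$ by $s$, and so multiplies $\Lambda_k$ by $e^{iks}$.

This symmetry forces cancellations. The argument adapts the combination of a Borsuk-Ulam theorem with averaging over random subspaces, which is used for waist inequalities \cite{ahk}. Let $n=\lceil5\ell/\ln\ell\rceil$ and take $2n+1$ independent copies $\xi^{(j)}$ of the disorder. For each $z$ on the unit sphere $S^{4n+1}\subset\mathbb C^{2n+1}$, the combination $\xi^z=\sum_jz_j\xi^{(j)}$ has the same law as $\xi$. Denote by $\xi_>$ the part of $\xi$ with $m\ge n$. The Gram matrix of the $\xi_>^{(j)}$ has diagonal entries of mean square $O(n^{-2})$ and other entries of mean square $O(n^{-3})$. Its squared Hilbert-Schmidt norm thus has mean $O(1/n)$. By Markov's inequality, with probability at least $1/2$,
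\[
\max_z\|\xi^z_>\|\le Cn^{-1/4},\qquad\sum_j\|\xi^{(j)}\|^2\le Cn .
\]
On this event, consider the continuous map
\[
z\longmapsto\left(\xi^z_0,\dots,\xi^z_{n-1},\ \Lambda_1[\xi^z_>],\dots,\Lambda_n[\xi^z_>]\right)\in\mathbb C^{2n}.
\]
If it had no zero, normalizing it would give a map $S^{4n+1}\to S^{4n-1}$ commuting with free actions of the $p$th roots of unity, for any prime $p>n$. By Dold's theorem \cite{dold}, no such map to a sphere of lower dimension exists. So there is a zero $z_*$.

At $z_*$ we have $\xi^{z_*}=\xi_>^{z_*}$, and the first $n$ harmonics of $\Lambda$ vanish. Equation (\ref{decay}) gives $\max|\Lambda|\le(Cn^{-1/4})^n=o(F)$. For $|z-z_*|\le F/n$ we have $\|\xi^z-\xi^{z_*}\|\le CF/\sqrt n$, so (\ref{slide}) holds on this whole cap. The cap covers at least a fraction $(F/3n)^{4n+2}$ of the sphere. Averaging over $z$ and over the copies, we find
\[
D(F)\ge\tfrac18(F/3n)^{4n+2}=\exp\left[-(20+o(1))\,\ell^2/\ln\ell\right],
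\]
as required.

For the upper bound in Eq.~(\ref{res3}) we must show that the harmonics cannot cancel much more often than this. Let $V(\theta)$ be the minimum energy of a unit chain of strength $g$, free at $x=0$ and held at $\phi(1)=\theta$. Put $\mathbf V=(V_1,\dots,V_n)$. We claim that there are numerical constants $q$ and $C_*$ such that, for large $n$, $g=n^{-q}$, any $\mathbf V^0\in\mathbb C^n$ and any $y>0$,
\begin{equation}
\Prob\left(|\mathbf V-\mathbf V^0|\le y\right)\le\left(y\,n^{C_*n}\right)^{2n}+e^{-n^3}.
\label{claim}
\end{equation}
To see that this suffices, take $n=\lfloor\ell/(4C_*\ln\ell)\rfloor$ and place $o$ at $x=\tau$, where $\varepsilon\tau^{3/2}=g$. Then $W$ is the sum of two independent terms, and by scaling the one coming from $[0,\tau]$ has the law of $V/\tau$. Condition on the other term and use Eq.~(\ref{claim}) with $y=F^{1/2}\ge\sqrt n\,\tau\ell^3F$. Equation (\ref{flat}) becomes $\Pi\le F^{n/2}+e^{-n^3}+e^{-c\ell^4}$, which is the desired bound.

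We prove Eq.~(\ref{claim}) by bounding the Jacobian of $\mathbf V$ from below, in the spirit of Malliavin's method \cite{nualart}, but with explicit control of the growing dimension $n$. There are four steps, in which all constants are numerical.

The first step is to compute the Jacobian. Cut the chain into $M=n^5$ blocks $[x_j,x_j+h]$ with $h=1/M$, and write
\[
B(x_j+hs)-B(x_j)=\sqrt h\,[\zeta_js+\omega_j(s)],\qquad0\le s\le1 .
\]
The standard complex Gaussians $\zeta_j$ and the Brownian bridges $\omega_j$ are all independent. Let $\mathcal G$ be the event that all of them are bounded by $n^2$. It fails with probability at most $CMe^{-cn^4}$. On $\mathcal G$, the function $b=gB$ is bounded by $\delta=n^{5-q}$. The static equation $\phi''=-\im(b'e^{i\phi})$ with a free end is equivalent to the ordinary system
\[
\phi'=p-\im(be^{i\phi}),\qquad p'=\phi'\re(be^{i\phi}),\qquad\phi(0)=\alpha,\quad p(0)=0 .
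\]
Its solution continues analytically to $|\im\alpha|\le2$, where $\phi-\alpha$ and $\phi'$ are $O(\delta)$. Hence $\alpha\mapsto\theta(\alpha)=\phi(1)$ is a diffeomorphism of the circle, and this solution is the minimizer defining $V(\theta)$.

By smooth dependence on parameters, $V$ has bounded second derivatives with respect to $b$ in the uniform norm. A change $d\zeta\in\mathbb C^M$ moves $b$ by at most $g|d\zeta|$. The second derivative of $\mathbf V$ with respect to $\zeta$ therefore has norm at most $Cg^2\le1$ on $\mathcal G$. By stationarity, the first derivative is
\[
dV(\theta)=g\sqrt h\,\re\sum_jY_j(\alpha)\,d\zeta_j,
\]
where $Y_j$ is the average of $e^{i\phi}$ over block $j$.

Given a unit vector $(\lambda_1,\dots,\lambda_n)\in\mathbb C^n$, put $\lambda(\theta)=\re\sum_k\lambda_ke^{ik\theta}$. The real component of $\mathbf V$ along this vector is $\pi^{-1}\int\lambda V\,d\theta$. Its gradient with respect to $\zeta_j$ has modulus $g\sqrt h\,|Z_j[\rho]|$, with
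\[
Z_j[\rho]=\frac1\pi\int_0^{2\pi}\rho(\alpha)Y_j(\alpha)\,d\alpha,\qquad\rho(\alpha)=\lambda(\theta(\alpha))\,\theta'(\alpha).
\]
On the real axis, $|\rho-\lambda|\le C\delta n^{3/2}$. For large $q$, the function $\rho$ therefore belongs to the deterministic class $\mathcal R$ of real periodic functions that are analytic in $|\im\alpha|\le1$ and satisfy
\[
\int_0^{2\pi}|\rho|\,d\alpha\le5,\qquad\max_{1\le k\le n}|\rho_k|\ge\frac1{2\sqrt n},\qquad\max_{|\im\alpha|\le1}|\rho|\le e^{2n}.
\]
For a \emph{fixed} $\rho\in\mathcal R$, the quantity $Z_j[\rho]$ depends only on the first $j$ blocks.

The second step shows that each block has a fixed chance of making $Z_j[\rho]$ appreciable. Fix $\rho\in\mathcal R$, and fix the bridges and $\zeta_1,\dots,\zeta_{j-1}$ within the bounds of $\mathcal G$. Set
\[
\mu=gh^{3/2}/4,\qquad w=-\mu\zeta_j,\qquad r=2\mu\omega_j,\qquad\psi=i\phi .
\]
In block $j$, with dots for derivatives in $s$, the static equation reads
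\begin{equation}
\dot\psi=\chi-re^\psi+\bar re^{-\psi},\qquad
\dot\chi=2we^\psi-2\bar we^{-\psi}+(re^\psi+\bar re^{-\psi})\dot\psi .
\label{block}
\end{equation}
Here $|r|\le\delta$, and the initial values $\psi=i\alpha+O(\delta)$ and $\chi=O(\delta)$ do not depend on $w$. Treat $w$ and $\bar w$ as independent complex variables. Then $Z_j$ is holomorphic and bounded by $C$ on a bidisc of fixed radius.

We need one Taylor coefficient of $Z_j$, which we find by setting $\bar w=0$. Without the terms of order $\delta$, Eq.~(\ref{block}) is then Liouville's equation $\ddot\psi=2we^\psi$. Its solution is $e^{\psi_0}=e^{i\alpha}/\cos^2(s\gamma)$ with $\gamma^2=we^{i\alpha}$, and its block average is
\begin{equation}
e^{i\alpha}\frac{\tan\gamma}{\gamma}=\sum_{k\ge1}T_kw^{k-1}e^{ik\alpha},\qquad T_k\ge2\left(\frac4{\pi^2}\right)^k .
\label{tan}
\end{equation}
The inequality follows from $\gamma^{-1}\tan\gamma=\sum_{m\text{ odd}}8/(\pi^2m^2-4\gamma^2)$.

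To control the neglected terms, let $|w|\le(\pi^2/4)(1-1/n)$ and $d(s)=1-s+1/n$. The product formula for the cosine gives $|\cos s\gamma|\ge\cos(s|\gamma|)\ge d/2$. Thus $|e^{\psi_0}|\le4/d^2$, $|e^{-\psi_0}|\le C$ and $|\dot\psi_0|\le C/d$. As long as the error $\mathcal E=|\psi-\psi_0|+d\,|\chi-\dot\psi_0|$ is less than one, Eq.~(\ref{block}) gives
\[
\dot{\mathcal E}\le C\mathcal E/d+C\delta n^3,\qquad\mathcal E(0)=O(\delta).
\]
Since $\int_0^1ds/d=\ln(n+1)$, Gronwall's lemma bounds both $\mathcal E$ and the error in $Y_j$ by $\delta n^{C_1}$, with $C_1$ independent of $q$. We now fix $q$ large enough that this is at most $1/n$. In particular, $Z_j$ is holomorphic on the whole disc in $w$.

By Eq.~(\ref{tan}) and Cauchy's estimate, the coefficient of $w^{k-1}$ in $Z_j$ is, for $k\le n$,
\[
T_k\bar\rho_k+O\left(n^{-1}(4/\pi^2)^k\right).
\]
For the $k$ that maximizes $|\rho_k|$, its modulus exceeds $3^{-n}$.

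Return to physical values of $\bar w$, and let $P$ be the Taylor polynomial of $Z_j$ of degree $2n$ in $(\zeta_j,\bar\zeta_j)$. On the unit disc, $|Z_j-P|\le(C\mu)^{2n}$. One coefficient of $P$ is at least $(\mu/3)^n$ in modulus. The coefficients of a polynomial of degree $m$ are at most $C^m$ times its maximum on the unit disc. By the Remez inequality of Brudnyi and Ganzburg \cite{bg}, that maximum is at most $C^m$ times the supremum on any subset occupying half of the disc. Hence $|P|\ge(c\mu)^n$ on at least half of the disc, and there $|Z_j|\ge\mu^{2n}$. Consequently, given the earlier blocks and the bridges,
\begin{equation}
\Prob\left(|Z_j[\rho]|\ge\mu^{2n}\right)\ge\frac1{2e}.
\label{chance}
\end{equation}

The third step makes this uniform in $\rho$. Applying Eq.~(\ref{chance}) block after block, the probability that $\mathcal G$ holds and all $|Z_j[\rho]|<\mu^{2n}$ is at most $e^{-cn^5}$. Every $\rho\in\mathcal R$ has $|\rho_k|\le2e^{2n-k}$. Keeping the harmonics $k\le2n^2$ and rounding them to accuracy $e^{-2n^2}$ shows that $\mathcal R$ has a subset of at most $e^{Cn^4}$ elements that approximates it uniformly within $e^{-n^2}$. This error is negligible, since $|Y_j|\le1$ and $e^{-n^2}\ll\mu^{2n}$. A union bound then shows that, outside an event of probability $e^{-n^3}$, $\mathcal G$ holds and $\max_j|Z_j[\rho]|\ge\mu^{2n}/2$ for every $\rho\in\mathcal R$. By the first step, all $2n$ singular values of the real Jacobian $\partial\mathbf V/\partial\zeta$ are then at least $\mu^{3n}$.

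The last step converts this into a probability. Among the $2M$ columns of the Jacobian, select the $2n$ with the largest determinant in modulus. By Cramer's rule, every column is a combination of these with coefficients of modulus at most one. The selected square matrix therefore has singular values at least $\mu^{3n}/\sqrt{4nM}\ge\nu$, where $\nu=\mu^{3n}/M$.

There are at most $(2M)^{2n}$ selections. Fix one of them, and freeze the bridges and the other coordinates. On $\mathcal G$, the selected coordinates range over a convex subset of $[-n^2,n^2]^{2n}$. Divide this cube into at most $(Cn^3/\nu)^{2n}$ cubes of diameter at most $\nu$. Consider two points of the same small cube at which the selected matrix has singular values at least $\nu$ and $|\mathbf V-\mathbf V^0|\le y$. If their distance is $a\le\nu$, the bound on the second derivative gives
\[
2y\ge\nu a-a^2/2\ge\nu a/2 .
\]
Such points thus occupy a volume at most $(4y/\nu)^{2n}$ in each small cube. The Gaussian density is less than one, so their total probability is at most $(CMn^3y/\nu^2)^{2n}$. Since $\ln(1/\nu)=O(n\ln n)$, this proves Eq.~(\ref{claim}) and completes the proof of Eq.~(\ref{res3}).

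These results clarify the status of the lognormal distribution of Ref.~\cite{wahl}. It does not follow from the rigid sinusoidal picture in which it was introduced. With Gaussian pinning, identical rigid sinusoidal domains have $F_c=a_1|\xi_{01}|$, so that $\Pi=1-e^{-F^2/a_1^2}$ and $D\simeq2F^2/3a_1^2$. The square of the logarithm appears once there are further harmonics, whether intrinsic or generated by deformation. A small threshold then requires roughly $\ell$ cancellations, each with a probability that is a power of $F$. For the network, the coefficient in Eq.~(\ref{res1}) is fixed by the harmonic content alone. Equation (\ref{res2}) shows that the lognormal form cannot be kept at high currents, where the tail has the Gaussian form chosen by Monceau et al.\ \cite{monceau}. For this reason, a width fitted over the whole current range need not equal the asymptotic one.

The cutoff $I_{Ohmic}$ of Ref.~\cite{wahl}, at which the first domain depins, also follows. For $\mathcal N$ independent domains, $\Prob(I_{Ohmic}>FI_0)=[1-\Pi(F)]^{\mathcal N}$. For networks, Eq.~(\ref{res1}) then gives, in probability as $\mathcal N\to\infty$,
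\[
I_{Ohmic}=I_0\exp\left[-(1+o(1))\sqrt{\kappa\ln\mathcal N}\right].
\]
For chains, $\ln^2(I_0/I_{Ohmic})$ is of order $\ln\mathcal N\,\ln\ln\mathcal N$. A large sample thus keeps a strictly ohmic range, which shrinks more slowly than any power of its volume.

The onset also separates these models from Joule heating. For a slab heated by its own current, Mercone et al.\ \cite{mercone} obtained, in terms of a reduced current $\iota$,
\[
\frac{R}{R_{ohmic}}=\frac{\operatorname{arsinh}\iota}{\iota\sqrt{1+\iota^2}}=1-\frac23\iota^2+\dots
\]
The ratio $\ln(1-R/R_{ohmic})/\ln(I/I_0)$ therefore tends to $2$ at low current for heating, whereas Eqs.~(\ref{res1}) and (\ref{res3}) make it diverge. A term in $I^2$ that persists as $I\to0$ cannot come from the sliding of the domains considered here.

We have not reanalysed any measurement, and the calculation does not establish that sliding occurs in Pr$_{0.63}$Ca$_{0.37}$MnO$_3$. The laws are asymptotic at fixed domain size and assume Gaussian pinning without thermal creep. The current below which they become accurate, and the best constants in Eq.~(\ref{res3}), remain to be determined.

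In conclusion, the onset of non-linear conduction in an assembly of deformable CDW domains has been derived from the pinning energy, with no assumed distribution of critical currents. To leading logarithmic order it is lognormal, with variance $\kappa/2$, when the harmonics of the pinning potential decay geometrically. For the sinusoidal Fukuyama-Lee-Rice chain it is lognormal up to an iterated logarithm in the exponent. The form used empirically for Pr$_{0.63}$Ca$_{0.37}$MnO$_3$ thus acquires a microscopic basis at low currents, and a signature that distinguishes it from heating.

\end{document}
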